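\documentclass[final,5p,times,twocolumn]{elsarticle}
\usepackage{amsmath,amssymb}
\def\bk{\mathbf{k}}
\def\bq{\mathbf{q}}
\def\Tr{\mathrm{Tr}\,}
\def\Im{\mathrm{Im}\,}

\begin{document}
\begin{frontmatter}

\title{Exact results for pairing fluctuations and spectral weight
in atomic Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pairing fluctuation ($G_0G$) theory of the BCS-BEC crossover uses one
excitation gap to describe both the thermodynamics and the radio frequency
spectra of Fermi gases, but it rests on an uncontrolled truncation. We obtain
two results that need no truncation. First, the full $G_0G$ equations, above and
below $T_c$ and at any scattering length, are the exact large-$N$ solution of a
Fermi gas with $U(N)\times U(M)$ symmetry. This supplies a thermodynamic
potential, corrects the number equation, and gives a pseudogap without fitted
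linewidths: at $T_c$ the spectral function has a logarithmic zero. Second, for
the physical gas, and indeed for any fermionic Hamiltonian, we prove that the
entropy obeys $S\ge 2TD_T$, where $D_T$ is the exact, thermally averaged density
of states at the Fermi level. The constant 2 cannot be raised above $4\ln2$.
Both sides are measurable. At unitarity the bound forces a depleted Fermi level
at low $T$, although it is too weak to establish a pseudogap at $T_c$.
\end{abstract}

\begin{keyword}
Atomic Fermi gases \sep BCS-BEC crossover \sep pairing fluctuations \sep
large-$N$ limit \sep entropy
\PACS 03.75.Hh \sep 03.75.Ss \sep 74.20.-z
\end{keyword}
\end{frontmatter}

\section{Introduction}

Fermi gases near a Feshbach resonance realize, in one clean system, the whole
crossover from BCS superfluidity to Bose-Einstein condensation (BEC) of
molecules \cite{review}. The hardest part of the crossover is the unitary
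regime, where the interaction offers no expansion parameter. A central question
there is whether noncondensed pairs open a pseudogap in the fermionic spectrum.
The pairing fluctuation theory presented by Yu and Chen \cite{YuChen} says that
they do. It gives a BCS-like self energy with
$\Delta^2=\Delta_{sc}^2+\Delta_{pg}^2$, and this one gap is used to explain both
the measured energy and the radio frequency (RF) spectra. To get there, one
truncates the equations of motion, assumes that condensed and noncondensed pairs
do not mix, and drops a part $\delta\Sigma$ of the self energy. The resulting
link between thermodynamics and spectra is only as reliable as these steps.

In this paper, we first recall where experiment and theory now stand. We then
construct a Hamiltonian for which the theory, with $\delta\Sigma$ retained, is
exact at large flavor number. This part is a diagrammatic derivation, to all
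orders in the interaction. Next we prove a link between entropy and spectral
weight that holds rigorously in the physical gas, at every coupling and
temperature. Finally, we discuss what these results imply for experiment.

\section{Experimental and theoretical progress}

Momentum-resolved RF spectroscopy was introduced by the Jin group \cite{Jin},
who saw a back-bending dispersion near $T_c$. Schneider and Randeria \cite{SR}
then showed that back-bending at large momentum occurs with or without a
pseudogap. The Zwierlein group \cite{Ku} measured the equation of state of the
homogeneous unitary gas, including its entropy. More recently, Li \textit{et al.}
\cite{Nature} observed a pseudogap in a uniform gas. Entropy and spectra are
therefore now available for the same system.

The $G_0G$ scheme goes back to Kadanoff and Martin \cite{KM}, and was extended
to the pseudogapped superfluid by Chen \textit{et al.} \cite{Chen98}. Its normal
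state equations have been solved numerically and compared with other $T$-matrix
schemes \cite{Pini}. The latest calculations keep the full convolution in the
self energy and add particle-hole \cite{Li26} or Popov \cite{Popov} corrections.
None of these provides a small parameter. The $GG$ scheme \cite{Haussmann} has a
thermodynamic potential, but is also uncontrolled. The known large-$N$ expansion
\cite{largeN} is controlled, but its leading order is mean-field theory, which
has no pseudogap. To our knowledge, no limit has been identified in which the
$G_0G$ equations of the Fermi gas are exact.

Known relations between entropy and spectra mostly assume a Fermi liquid
\cite{Luttinger}, a particular approximation \cite{ChenThermo}, or a large-$N$
non-Fermi liquid \cite{Milekhin}. The fermionic logarithmic Sobolev inequality
\cite{LSI} is general, but is informative only near infinite temperature. The
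closest result we know is that of Adesso \cite{Adesso}, who bounded entanglement
by a pairing amplitude for two modes per party. A gas requires a bound that is
uniform in the number of modes.

\section{Theoretical formalism}

We take $N$ flavors $c_i$ of spin-up atoms and $NM$ flavors $d_{i\alpha}$ of
spin-down atoms, with $i=1,\dots,N$ and $\alpha=1,\dots,M$. The grand canonical
Hamiltonian is
\begin{align}
H={}&\sum_{\bk,i}\xi_\bk\Big(c^\dag_{\bk i}c^{}_{\bk i}
 +\sum_\alpha d^\dag_{\bk i\alpha}d^{}_{\bk i\alpha}\Big)\nonumber\\
&+\frac UN\sum_\alpha\int d^3x\,P_\alpha^\dag P^{}_\alpha,\qquad
P_\alpha=\sum_i d_{i\alpha}c_i ,
\label{eq:H}
\end{align}
where $\xi_\bk=k^2/2m-\mu$ and $U<0$. It has $U(N)\times U(M)$ symmetry, and for
$N=M=1$ it is the usual two-component gas. The flavor structure is borrowed from
the multichannel Kondo problem, where it makes the non-crossing approximation
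exact \cite{Kondo}. Two atoms in the channel $P_\alpha$ interact with strength
$U$, so that $1/U=m/4\pi a-\sum_\bk m/k^2$ for every $N$. We let $N\to\infty$ at
fixed $\kappa=M/N$ and $T>0$, and remove the momentum cutoff afterwards. We set
$\hbar$, $k_B$ and the volume to unity, and write $K=(\bk,i\omega_n)$,
$Q=(\bq,i\Omega_l)$, $\sum_K=T\sum_{n,\bk}$ and
$G_0(K)=(i\omega_n-\xi_\bk)^{-1}$.

Pair fields $b_\alpha$ decouple the interaction, which in the action becomes
\begin{equation}
\sum_\alpha\Big[-\frac{|b_\alpha|^2}{U}
+\frac{\bar b_\alpha P_\alpha+\bar P_\alpha b_\alpha}{\sqrt N}\Big].
\end{equation}
Any uniform condensate can be rotated into the form
$\langle b_\alpha\rangle=\sqrt N\Delta_{sc}\delta_{\alpha1}$. Let us first treat
$b_1$ as a background. The atoms $d_{i1}$ then enter quadratically, and
integrating them out only changes the $c$ propagator.

The remaining vertices have $\alpha\ge2$, and each joins one $c$, one $b$ and
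one $d$ line. Thus $c$ and $b$ lines alternate around closed loops, and the $d$
lines are chords joining points on these loops. Following 't~Hooft
\cite{tHooft}, we draw each chord as a ribbon whose two edges carry $i$ and
$\alpha$. A connected vacuum diagram with $R$ chords has $2R$ vertices, which
give $N^{-R}$. Each of its $F$ index loops gives $N$ or $M-1$. Gluing a face
into every index loop produces a connected surface, bounded by the $c$-$b$
loops, with $2R$ vertices, $3R$ edges and $F$ faces. The diagram is therefore of
order $N^{F-R}$, where $F-R$ is the Euler characteristic of this surface. The
exponent is at most one, and equals one only for a disc, that is, for a single
loop with non-crossing chords.

This counting holds for every background. The effective action of $b_1$ is thus
$N$ times a functional of $b_1/\sqrt N$. Its saddle point determines
$\Delta_{sc}$, and its fluctuations are of relative order $1/N$.

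On a disc, an irreducible insertion in a $c$ line is one chord spanning a fully
dressed $b$ line. The sum over $\alpha$ gives it the weight
$(M-1)/N\to\kappa$. An irreducible insertion in a $b$ line is one chord spanning
a fully dressed $c$ line, and the sum over $i$ gives it the weight 1. Chords are
never dressed. The $c$ propagator $G$ and the $b$ propagator $t$ therefore obey
\begin{align}
G^{-1}(K)&=G_0^{-1}(K)-\Sigma_{sc}(K)-\Sigma_{pg}(K),\label{eq:G}\\
\Sigma_{sc}(K)&=-\Delta_{sc}^2G_0(-K),\\
\Sigma_{pg}(K)&=\kappa\sum_Q t(Q)\,G_0(Q-K),\label{eq:Sig}\\
t(Q)&=\frac{U}{1+U\chi(Q)},\\
\chi(Q)&=\sum_K G(K)\,G_0(Q-K).\label{eq:chi}
\end{align}

The grand potential is $NMJ_0+NJ+O(1)$, where $J_0$ belongs to one free
component and
\begin{align}
J={}&-\frac{\Delta_{sc}^2}{U}+\kappa\sum_Q\ln\big[1+U\chi(Q)\big]\nonumber\\
&-\sum_K\Big[\ln\big(\Sigma_{sc}+\Sigma_{pg}-G_0^{-1}\big)+\Sigma_{pg}G\Big].
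\label{eq:J}
\end{align}
To verify this, note that Eqs.~(\ref{eq:G}) and (\ref{eq:Sig}) make $J$
stationary with respect to $\Sigma_{pg}$ and $G$. Hold $\Delta_{sc}$ fixed, and
let the coupling $U'$ in the channels $\alpha\ge2$ run from 0 to $U$. At $U'=0$,
Eq.~(\ref{eq:J}) gives the BCS potential of $c_i$ and $d_{i1}$. By stationarity,
$dJ/dU'=\kappa\sum_Q\chi/(1+U'\chi)$. This equals
$N^{-2}\sum_{\alpha\ge2}\langle P_\alpha^\dag P^{}_\alpha\rangle$, as required.
Finally, the saddle point condition $\partial J/\partial\Delta_{sc}=0$ reads
\begin{equation}
\Delta_{sc}\big[1+U\chi(0)\big]=0 .
\label{eq:gap}
\end{equation}

\emph{For $\kappa=1$, Eqs.~(\ref{eq:G})--(\ref{eq:chi}) and (\ref{eq:gap}) are
the equations of Ref.~\cite{YuChen} before $\delta\Sigma$ is dropped. They are
exact for the Hamiltonian (\ref{eq:H}) as $N\to\infty$.} The mixed form of
$\chi$, the neglect of the particle-hole channel, and the absence of mixing
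between condensed and noncondensed pairs all follow from the counting.

The noncondensed pairs also acquire a definite meaning. Below $T_c$ they are the
Goldstone modes of $U(M)\to U(M-1)$, and Eq.~(\ref{eq:gap}) is Goldstone's
theorem. Their broken charges have commutators with nonzero expectation value,
so a quadratic dispersion is expected \cite{NC}. There are $M-1$ such modes,
and hence none in the physical gas. The $T^{3/2}$ laws that they produce should
not be extrapolated to that gas as $T\to0$.

For the two-component gas, the theory assigns the potential $J_0+J$ at
$\kappa=1$. Differentiating with respect to $\mu$, and using stationarity and
$\partial G_0/\partial\mu=-G_0^2$, we obtain the number equation
\begin{align}
n&=\sum_K\big[G(K)+G_0(K)+G_0^2(K)\tilde\Sigma(K)\big],\label{eq:n}\\
\tilde\Sigma(K)&=-\Delta_{sc}^2G(-K)+\kappa\sum_Q t(Q)\,G(Q-K).
\end{align}
If $\delta\Sigma$ is dropped, then $\tilde\Sigma=-\Delta^2G(-K)$ and
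$G=G_0/[1+\Delta^2G_0(K)G_0(-K)]$. In that case $G_0^2\tilde\Sigma=G-G_0$, and we
recover $n=2\sum_KG$. \emph{Once $\delta\Sigma$ is kept, it is
Eq.~(\ref{eq:n}) that is consistent with the potential.} Similarly, with
$\Delta_{pg}^2\equiv-\kappa\sum_Q[t(Q)-U]$,
\begin{equation}
\frac{\partial J}{\partial(-1/a)}=\frac{m}{4\pi}
\big(\Delta_{sc}^2+\Delta_{pg}^2\big).
\end{equation}
This is Tan's relation \cite{Tan} with contact $m^2\Delta^2$, as in other
$T$-matrix schemes \cite{Pieri}.

We now turn to the spectral function $A=-2\,\Im G^R$. We consider any stable
uniform solution for which, as in Ref.~\cite{YuChen}, the retarded pair
propagator has the small-$Q$ form
\begin{equation}
t^{-1}(\bq,\Omega)\simeq Z\Omega-r-\lambda q^2 .
\label{eq:exp}
\end{equation}
Here $\lambda>0$, $Z\ne0$ may be complex, and $r\to0$ as $T\to T_c$ from above.
With $f$ and $n_B$ the Fermi and Bose functions, Eq.~(\ref{eq:Sig}) becomes
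\begin{equation}
\Sigma_{pg}=-\kappa\sum_\bq\int\frac{d\Omega}{\pi}\,
\frac{[n_B(\Omega)+f(\xi_{\bq-\bk})]\,\Im t(\bq,\Omega)}
{i\omega_n+\xi_{\bq-\bk}-\Omega}.
\label{eq:spec}
\end{equation}
Both $n_B+f$ and $-\Im t$ have the sign of $\Omega$, so different momenta cannot
cancel in $\Im\Sigma_{pg}$.

At small $q$ we have $n_B\simeq T/\Omega$, and Eq.~(\ref{eq:exp}) gives
$-\int d\Omega\,\Im t/\pi\Omega=1/(r+\lambda q^2)$. This weight lies at
$|\Omega|\lesssim(r+\lambda q^2)/|Z|$, which is negligible compared with $vq$,
where $v=k/m\neq0$. Put $\delta=\omega+\xi_\bk$. To logarithmic accuracy,
\begin{align}
-\Im\Sigma^R_{pg}&\simeq\pi\kappa T\int\frac{d^3q}{(2\pi)^3}\,
\frac{\delta_D(\delta-vq_\parallel)}{r+\lambda q^2}\nonumber\\
&=\frac{\kappa T}{8\pi\lambda v}
\ln\frac{\lambda q_0^2}{r+\lambda\delta^2/v^2},
\label{eq:log}
\end{align}
where $\delta_D$ is the delta function and $q_0$ is the range of
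Eq.~(\ref{eq:exp}). The same integral occurs in the non-self-consistent
$T$-matrix approximation \cite{Perali}. Here it belongs to an exact solution.

Since $A\le2/|\Im\Sigma^R|$, \emph{the spectral function vanishes at
$\omega=-\xi_\bk$ already at $T_c$, where there is no condensate.} It is
positive on both sides of this zero, so it has at least two peaks. By
continuity, the dip survives for small $r>0$. For $\mu>0$ and $\xi_\bk=0$ it
lies at the Fermi level. This is a pseudogap, obtained without dropping
$\delta\Sigma$.

The neglect of $\delta\Sigma$ has a controlled limit of its own. Take $\mu<0$,
and let $\kappa\to\infty$ and $T\to0$ with $\kappa T^{3/2}$ fixed. Terms
containing $f(\xi)$ are then exponentially small. The Bose factor in
Eq.~(\ref{eq:spec}) selects the pair pole, with $q^2/m$ and $\Omega$ of order
$T$, and $\Delta_{pg}^2\propto\kappa T^{3/2}$ stays finite. Because
$|i\omega_n+\xi_\bk|\ge|\mu|$, we may expand the denominator. The term linear in
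$\bq$ vanishes on angular averaging, which leaves
\begin{equation}
\Sigma(K)=\frac{\Delta_{sc}^2+\Delta_{pg}^2}{i\omega_n+\xi_\bk}
\big[1+O(\kappa^{-2/3})\big].
\end{equation}
The simplified equations of Ref.~\cite{YuChen} are thus exact in this limit.

\section{Entropy and spectral weight}

We now return to the physical gas, and make no approximation. Let $H$ be any
grand canonical Hamiltonian that commutes with the fermion parity $\Pi$ and has
a Gibbs state of finite entropy $S$. It may include a trap, a population
imbalance, or closed-channel molecules. Choose eigenstates $|m\rangle$ of
definite parity, with energies $E_m$ and probabilities
$p_m\propto e^{-E_m/T}$. For orthonormal fermion modes $c_j$, for example
$j=(\bk,\sigma)$, the exact spectral function is
\begin{equation}
A_j(\omega)=2\pi\sum_{mn}(p_m+p_n)|\langle m|c_j|n\rangle|^2
\delta_D(\omega-E_n+E_m).
\end{equation}
We define
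\begin{align}
D_T&=\sum_j\int\frac{d\omega}{2\pi}A_j(\omega)
\Big(-\frac{\partial f}{\partial\omega}\Big),\\
g_j&=\int\frac{d\omega}{2\pi}\,\frac{A_j(\omega)}{2\cosh(\omega/2T)} .
\end{align}
Thus $D_T$ is the thermally averaged density of states at the Fermi level, and
$g_j$ is the magnitude of the Green's function at imaginary time $1/2T$.
\emph{At every temperature and for every interaction,}
\begin{align}
S&\ge 2TD_T,\label{eq:main}\\
S&\ge\sum_j\big[\ln2-h(\tfrac12+g_j)\big],\label{eq:main2}
\end{align}
\emph{where $h(x)=-x\ln x-(1-x)\ln(1-x)$.}

All terms are nonnegative, so it suffices to treat finitely many modes. We
introduce the Majorana operators $\gamma_{2j-1}=c_j+c_j^\dag$ and
$\gamma_{2j}=i(c_j^\dag-c_j)$. They obey $\{\gamma_a,\gamma_b\}=2\delta_{ab}$
and anticommute with $\Pi$. A bar will denote complex conjugation in the basis
$|m\rangle$. The proof has three steps.

\emph{Step 1: a variational bound.} On two copies of the Hilbert space, let
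\begin{equation}
|\Psi\rangle=\sum_m\sqrt{p_m}\,|mm\rangle,\qquad
\sigma=\sum_mp_m|mm\rangle\langle mm| .
\end{equation}
Their relative entropy is $-\langle\Psi|\ln\sigma|\Psi\rangle=S$
\cite{VP}. Relative entropy cannot increase when a bounded Hermitian operator
$X$ is measured \cite{Lindblad}. Applying Jensen's inequality to the outcomes,
we get
\begin{equation}
S\ge\langle\Psi|X|\Psi\rangle-\ln\sum_mp_m\langle mm|e^X|mm\rangle .
\label{eq:var}
\end{equation}

\emph{Step 2: an exponential bound.} Let $B_a$ be any bounded Hermitian
operators on the second copy, and put
\begin{equation}
X=\sum_a\big(\gamma_a\otimes B_a-1\otimes B_a^2\big).
\label{eq:X}
\end{equation}
We claim that for unit vectors $\psi$ and $w$, with $\psi$ of definite parity,
\begin{equation}
\langle\psi,w|e^X|\psi,w\rangle\le1 .
\label{eq:lemma}
\end{equation}
This resembles the bounds for matrix series with independent random signs
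\cite{Tropp}. Here, however, $\psi$ may be arbitrarily correlated, and the $B_a$
obey no commutation relations.

Introduce one auxiliary fermion $e_a$ for each $a$, with vacuum $|0\rangle$. Put
$\eta_a=\bar\Pi\otimes e_a$, which anticommutes with every $\bar\gamma_b$, and
define
\begin{equation}
\zeta_a=i\bar\gamma_a+\sqrt2\,(\eta_a+\eta_a^\dag).
\end{equation}
The factor $i$ is that of the fermionic partial transpose \cite{PT}, and the
second term restores the algebra:
$\{\zeta_a,\zeta_b\}=(-2+4)\delta_{ab}=2\delta_{ab}$. Moreover,
\begin{equation}
\langle\bar\psi,0|\zeta_{a_1}\cdots\zeta_{a_l}|\bar\psi,0\rangle
=\langle\psi|\gamma_{a_1}\cdots\gamma_{a_l}|\psi\rangle .
\label{eq:words}
\end{equation}
Since the two algebras agree, it is enough to check this for distinct indices.
Every term containing an auxiliary fermion then has zero vacuum expectation
value. What remains on the left is
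$i^l\langle\psi|\gamma_{a_l}\cdots\gamma_{a_1}|\psi\rangle$. For odd $l$ both
sides vanish by parity. For even $l$, reversing the order gives $(-1)^{l/2}$,
which cancels $i^l$.

Expanding the exponential and using Eq.~(\ref{eq:words}), we find that the left
side of Eq.~(\ref{eq:lemma}) equals $\langle\Xi|e^Y|\Xi\rangle$, where
\begin{equation}
Y=\sum_a\big(\zeta_aB_a-B_a^2\big),\qquad|\Xi\rangle=|\bar\psi,0,w\rangle .
\end{equation}
Fix $0<s<1$. For $0\le\tau\le s$, define $\theta(\tau)$ by
$\tanh\theta=2\tau-s$, so that $\dot\theta=2\cosh^2\theta$. With
$\hat n=\sum_a\eta_a^\dag\eta_a^{}$, the vector
$u(\tau)=e^{-\theta\hat n}e^{\tau Y}\Xi$ obeys $\dot u=Lu$, where
\begin{align}
L={}&-2\hat n\cosh^2\theta+\sum_a\big(i\bar\gamma_aB_a-B_a^2\big)\nonumber\\
&+\sqrt2\sum_a\big(e^{\theta}\eta_a+e^{-\theta}\eta_a^\dag\big)B_a .
\end{align}
The terms $i\bar\gamma_aB_a$ are anti-Hermitian, and the Hermitian part is a
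negative sum of squares:
\begin{equation}
\frac{L+L^\dag}{2}=-\sum_aC_a^\dag C_a^{},\qquad
C_a=\sqrt2\cosh\theta\;\eta_a-B_a .
\end{equation}
Hence $\|u(\tau)\|$ cannot increase. Because $\hat n\,\Xi=0$, we have
$u(0)=\Xi$ and $\langle\Xi|u(s)\rangle=\langle\Xi|e^{sY}|\Xi\rangle$. Thus
$|\langle\Xi|e^{sY}|\Xi\rangle|\le1$, and letting $s\to1$ proves
Eq.~(\ref{eq:lemma}).

\emph{Step 3: choice of the test operator.} By Eqs.~(\ref{eq:var}) and
(\ref{eq:lemma}), $S\ge\langle\Psi|X|\Psi\rangle$ for every $X$ of the form
(\ref{eq:X}). We choose
\begin{equation}
(B_a)_{mn}=\frac{\sqrt{p_mp_n}}{p_m+p_n}\,(\bar\gamma_a)_{mn}.
\end{equation}
This operator is Hermitian. It is also bounded, because the prefactor
$1/(2\cosh[(E_m-E_n)/2T])$ has an integrable Fourier transform, so that $B_a$ is
a time average of $\bar\gamma_a$. Let
\begin{equation}
W_a=\sum_{mn}|(\gamma_a)_{mn}|^2\frac{p_mp_n}{p_m+p_n}.
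\end{equation}
Then $\langle\Psi|\gamma_a\otimes B_a|\Psi\rangle=W_a$. Symmetrizing in $m$ and
$n$ gives $\langle\Psi|1\otimes B_a^2|\Psi\rangle=W_a/2$. We also have
\begin{equation}
\sum_{a=2j-1}^{2j}|(\gamma_a)_{mn}|^2=2|(c_j)_{mn}|^2+2|(c_j)_{nm}|^2 ,
\label{eq:cg}
\end{equation}
and $f(E_n-E_m)=p_n/(p_m+p_n)$. Since $f(1-f)=-T\,\partial f/\partial\omega$, it
follows that $\sum_aW_a=4TD_T$. This proves Eq.~(\ref{eq:main}).

For Eq.~(\ref{eq:main2}), we take instead
$X=\sum_ax_a\gamma_a\otimes\bar\gamma_a$, with real $x_{2j-1}=x_{2j}=y_j/2$.
Equation (\ref{eq:cg}) gives $\langle\Psi|X|\Psi\rangle=2\sum_jy_jg_j$. The
terms of $X$ commute, so
$e^X=\prod_a(\cosh x_a+\gamma_a\otimes\bar\gamma_a\sinh x_a)$. By the reversal
argument of Step 2, replacing each $\bar\gamma_a$ by $i\gamma_a$ does not change
the expectation value in $|mm\rangle$. Each factor then becomes
$\sqrt{\cosh2x_a}$ times a unitary operator, and so
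$\langle mm|e^X|mm\rangle\le\prod_j\cosh y_j$. This is a fermionic version of
the partial transpose argument of Rains \cite{Rains}. Equation (\ref{eq:var})
now gives
\begin{equation}
S\ge\sum_j\big(2y_jg_j-\ln\cosh y_j\big),
\end{equation}
and optimizing over each $y_j$ proves Eq.~(\ref{eq:main2}).

A free mode at the Fermi level has $S=\ln2$, $TD_T=1/4$ and $g=1/2$. It
saturates Eq.~(\ref{eq:main2}), and shows that \emph{the best constant in
Eq.~(\ref{eq:main}) lies between 2 and $4\ln2\approx2.77$.} For a degenerate
ideal gas, $S=\pi^2TD_T/3$, and Eq.~(\ref{eq:main}) recovers 61\% of the
entropy. For two modes, the bound of Ref.~\cite{Adesso} is stronger than
Eq.~(\ref{eq:main2}), by a logarithm at small $g_j$. Our bounds hold for any
number of modes.

\section{Comparison between theory and experiment}

In Ref.~\cite{YuChen}, the line shape contains two linewidths estimated from the
data, and a zero appears only below $T_c$. Equation (\ref{eq:log}) fixes the
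center of the dip in terms of the pair propagator, and shows that in the full
theory the zero is present at $T_c$. This is consistent with the peak in
$-\Im\Sigma^R$ found numerically in Ref.~\cite{Li26}. Fully self-consistent
versions of such calculations should use Eq.~(\ref{eq:n}) or its analog. We
stress that we have not solved the large-$N$ equations numerically, proved that
their solution is unique, or estimated their error at $N=M=1$. The exact zero is
established only for $N\to\infty$.

Equation (\ref{eq:main}), by contrast, applies directly to experiment. In a
uniform gas without final state interactions, the normalized RF current at
detuning $\nu$ is $I_\sigma(\bk,\nu)=A_{\bk\sigma}(\omega)f(\omega)/2\pi$, with
$\omega=\xi_\bk-\nu$. Therefore
\begin{equation}
S\ge2\sum_{\bk\sigma}\int d\nu\,I_\sigma(\bk,\nu)\,f(\nu-\xi_\bk).
\end{equation}
\emph{This relates the two kinds of measurement with no model for either.} It
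needs only the occupied part of the spectrum, weighted by a factor between 0 and
1.

It also turns calorimetry into a bound on the gap. Since
$f(1-f)=1/[4\cosh^2(\omega/2T)]$, the spectral weight within any energy $E$ of
the Fermi level obeys
\begin{equation}
\sum_j\int_{-E}^{E}\frac{d\omega}{2\pi}A_j(\omega)\le2S\cosh^2\frac{E}{2T}.
\end{equation}
Suppose, in particular, that a fraction $z$ of the weight lies on the branches
$\pm E_\bk$, with $E_\bk=\sqrt{\xi_\bk^2+\Delta^2}$. Then, whatever the rest of
the spectrum, $S\ge4z\sum_\bk f(E_\bk)f(-E_\bk)$. The right side decreases with
$\Delta$, so a measured entropy bounds $\Delta$ from below.

In terms of the ideal gas value $D_0=3n/2E_F$, Eq.~(\ref{eq:main}) reads
\begin{equation}
\frac{D_T}{D_0}\le\frac{S/n}{3\,T/T_F}.
\end{equation}
At unitarity and low $T$, we may insert the phonon entropy
$S=2\pi^2T^3/45c_s^3$, with $c_s^2=\xi_Bv_F^2/3$. The measured Bertsch parameter
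$\xi_B=0.376$ \cite{Ku} then gives $D_T/D_0\lesssim12\,(T/T_F)^2$. Any model
whose broadening leaves more weight than this at the Fermi level is incompatible
with that entropy.

At the transition, however, $T_c\approx0.167\,T_F$ and $S/n\approx0.7$
\cite{Ku}, and the bound is only $D_T/D_0\lesssim1.4$. It therefore does not
prove a pseudogap in the physical unitary gas. Part of the reason is that $S$
also contains the entropy of the pairs. We leave open whether $2f(1-f)$ in the
bound can be replaced by $h(f)$, which would make it an equality for every BCS
Hamiltonian.

In summary, the full $G_0G$ theory is the exact large-$N$ solution of a
microscopic Fermi gas, in which it has a thermodynamic potential and a pseudogap
with no fitted linewidth. In the physical gas, the entropy bounds the spectral
weight at the Fermi level throughout the BCS-BEC crossover, independently of any
pairing theory.

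\end{document}
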